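\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Qb{\overline{\mathbb{Q}}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Sp{\operatorname{Sp}}
\def\tr{\operatorname{tr}}
\def\Frob{\operatorname{Frob}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Lie{\operatorname{Lie}}
\def\Sym{\operatorname{Sym}}
\def\ord{\operatorname{ord}}
\def\N{\mathrm{N}}
\def\conn{\mathrm{conn}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Ordinary primes for $\GL_4$-type abelian varieties]{Ordinary primes for $\GL_4$-type abelian varieties and \\ abelian varieties of unitary type}
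\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every abelian variety over a number field is expected to have a positive density of ordinary primes. We prove this for every abelian variety over $\Q$ of dimension $g$ whose endomorphism algebra contains a totally real or CM field $K$ of degree $g/2$, provided that some rational prime is inert in the maximal totally real subfield of $K$. Nothing is assumed about the geometric endomorphisms or the Galois image. Together with a theorem of Wang and Zhang, this settles all simple abelian varieties over $\Q$ of dimension at most $5$ whose endomorphism ring over $\Q$ is larger than $\Z$. We also treat larger base fields, and unitary signatures of arbitrary rank with several indefinite places. The general conjecture is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $g$-dimensional abelian variety over a number field $F$. A prime $v$ of $F$ is an \emph{ordinary prime} of $A$ if $A$ has good reduction at $v$ and the Newton polygon of the reduction has only the slopes $0$ and $1$. We say that a set of primes \emph{has positive density} if it contains a set of positive natural density.

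According to a conjecture usually credited to Serre, the ordinary primes of $A$ always have positive density (see \cite[\S 7]{Pi}). This is a theorem for $g\le 2$ \cite{Og,Sa}. In higher dimension one usually needs endomorphisms. If $\End_F(A)\otimes\Q$ contains a number field $K$, then $n=2g/[K:\Q]$ is an integer, and $A$ is said to be of \emph{$\GL_n$-type}. Wang and Zhang \cite[Theorem 1.1]{WZ} proved the conjecture for $\GL_2$-type abelian varieties over $\Q$ of dimension $q$ or $2q$, with $q$ prime. Over $\Q$ the integer $n$ is even, so the next case is $n=4$. It is the main subject of this paper.

Throughout, $K$ is totally real or CM, and $K^+$ is its maximal totally real subfield.

\begin{theorem}\label{main}
Let $A/\Q$ be an abelian variety of dimension $g$ such that $\End_\Q(A)\otimes\Q$ contains a totally real or CM field $K$ of degree $g/2$. If some rational prime is inert in $K^+$, then the ordinary primes of $A$ have positive density.
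\end{theorem}

An inert prime exists, for instance, if $[K^+:\Q]$ is prime, if $K^+/\Q$ is cyclic, or if the Galois closure of $K^+$ has the full symmetric group as its Galois group.

\begin{corollary}\label{lowdim}
Let $A/\Q$ be simple over $\Q$, with $\dim A\le5$ and $\End_\Q(A)\neq\Z$. Then the ordinary primes of $A$ have positive density.
\end{corollary}

\begin{theorem}\label{smallfield}
Let $q$ be a prime and let $F$ be a number field with $[F:\Q]<q$. Let $A/F$ be an abelian variety of dimension $2q$ such that $\End_F(A)\otimes\Q$ contains a totally real field of degree $q$. Then the ordinary primes of $A$ have positive density.
\end{theorem}

The last main result allows any $F$ and any $n$. Fix $F\subseteq\Qb\subseteq\C$. For $\tau\in\Hom(K,\Qb)$, let $r(\tau)$ be the dimension of the $\tau$-eigenspace of $K$ in $\Lie(A)\otimes_F\Qb$. The set of \emph{indefinite places} is
\[
\Sigma:=\{\tau|_{K^+}:0<r(\tau)<n\}\subseteq\Hom(K^+,\Qb).
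\]
It is stable under $\Gal(\Qb/F)$. We consider two conditions on the signature:
\begin{enumerate}[label=\rm{(S\arabic*)}]
\item $n\ge2$ and $r(\tau)\in\{0,1,n-1,n\}$ for all $\tau$;
\item $n=4$ and $r(\tau)\in\{0,2,4\}$ for all $\tau$.
\end{enumerate}
Let $F^{\conn}$ be the smallest extension of $F$ over which the $\ell$-adic monodromy group of $A$ is connected. By a theorem of Serre, it does not depend on $\ell$.

\begin{theorem}\label{general}
Let $A/F$ and $K\subseteq\End_F(A)\otimes\Q$ satisfy {\rm(S1)} or {\rm(S2)}. Suppose that some $\sigma\in\Gal(\Qb/F)$ permutes $\Sigma$ in a single cycle, and that one of the following holds:
\begin{enumerate}[label=\rm{(\arabic*)}]
\item $\sigma$ is trivial on $F^{\conn}$;
\item $\End_{\Qb}(A)\otimes\Q=K$, and either {\rm(S1)} holds or $K$ is totally real.
\end{enumerate}
Then the ordinary primes of $A$ have positive density.
\end{theorem}

\begin{remark}
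These theorems relate to earlier work as follows.
\begin{enumerate}[label=(\arabic*)]
\item The underlying method is that of Serre, Katz, and Ogus \cite{Og}: one finds a function of Frobenius that takes only finitely many values at the non-ordinary primes. Sawin \cite{Sa} analyzed such a function on each component of the monodromy group of an abelian surface. Noot \cite{No} and Pink \cite{Pi} treated certain small Mumford--Tate groups.
\item Fit\'e \cite{Fi} treated fourfolds with multiplication by an imaginary quadratic field of signature $(2,2)$. This is the CM case of Theorem~\ref{main} with $K^+=\Q$. The new varieties in Corollary~\ref{lowdim} are therefore the fourfolds with multiplication by a real quadratic field.
\item The case $|\Sigma|=1$ of (S1) is the simple signature studied by Cantoral Farf\'an, Li, Mantovan, Pries, and Tang \cite{CLMPT}; see \cite{CL} for K3 surfaces. The point of Theorem~\ref{general} is that $|\Sigma|$ is arbitrary.
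\item In rank $2$, primes with few factors in $K$ are used in \cite{Fi,Su,WZ}. The norm argument that ends Section~\ref{sec:exceptional} is adapted from \cite{Su} and from case (P2) of \cite{WZ}.
\item The results fall well short of the full conjecture. They say nothing about varieties of dimension at least $3$ with trivial endomorphism ring, and they do not remove the inertness hypothesis from Theorem~\ref{main}.
\end{enumerate}
\end{remark}

The difficulty in Theorem~\ref{main} is that we cannot pass to $\Q^{\conn}$, since this may destroy all inert primes. We have to work on non-identity components of the monodromy group, and on some of them the Katz--Ogus function is constant.

For an embedding $\eta:K\to\Qb_\ell$, let $\rho_\eta$ be the Galois representation on the $n$-dimensional space $V_\eta:=V_\ell(A)\otimes_{K\otimes\Q_\ell,\eta}\Qb_\ell$, and let $G_\eta$ be the Zariski closure of its image. Given a representation $R$ of $G_\eta$, we call $h\in G_\eta$ \emph{good for $R$} if $R|_{G_\eta^0}$ has an irreducible subrepresentation $U$ with $\dim U>1$ such that either $h\in G_\eta^0$, or $U$ occurs with multiplicity one and $hU=U$. For $\sigma\in\Gal(\Qb/F)$, let $\cP(\sigma)$ be the Chebotarev class of $\sigma$, defined in Section~\ref{sec:lemmas}. The main results follow from the next two theorems.

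\begin{theorem}\label{criterion}
Assume {\rm(S$j$)}, where $j\in\{1,2\}$. Suppose that $\sigma\in\Gal(\Qb/F)$ permutes $\Sigma$ in a single cycle, and that $\rho_\eta(\sigma)$ is good for $\wedge^jV_\eta$ for some $\eta$. Then the non-ordinary primes in $\cP(\sigma)$ have density $0$.
\end{theorem}

When $n=4$, we call $\eta$ \emph{exceptional} if the derived group of $G_\eta^0$ is the image of $\SL_2\times\SL_2$ acting on a tensor product of two planes, and some element of $G_\eta$ interchanges the two factors.

\begin{theorem}\label{exceptional}
Let $F=\Q$ and $n=4$, and suppose that some $\eta$ is exceptional. If $\sigma\in\Gal(\Qb/\Q)$ permutes $\Hom(K^+,\Qb)$ in a single cycle, then the non-ordinary primes in $\cP(\sigma^2)$ have density $0$.
\end{theorem}

The proof of Theorem~\ref{main} has four steps.
\begin{enumerate}[leftmargin=1.6cm,label=Step \arabic*.]
\item Show that at a non-ordinary prime inert in $K^+$, a normalized trace of Frobenius is an algebraic integer with bounded conjugates.
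\item Show that this trace is non-constant on every component containing a good element.
\item Use the classification of semisimple subgroups of $\SL_4$ and Hodge--Tate theory to find a good element above an inert class, unless $A$ has CM or some $\eta$ is exceptional.
\item In the exceptional case, prove that the two tensor factors have their projective traces in a fixed number field. This leaves only two possible Newton polygons, and a different trace function then applies.
\end{enumerate}

\subsection*{Overview}
Section~\ref{sec:lemmas} contains the lemmas on primes and on integrality, and Section~\ref{sec:galois} contains those on Galois representations. Theorems~\ref{criterion} and~\ref{exceptional} are proved in Sections~\ref{sec:criterion} and~\ref{sec:exceptional}. Section~\ref{sec:applications} deduces the main results.

\subsection*{Notation}
The residue characteristic of $v$ is $p$, and $\chi$ is the $\ell$-adic cyclotomic character. For $\tau\in\Hom(K,\Qb)$, we write $\bar\tau$ for its composite with complex conjugation. We write $\cG$ for the Zariski closure of the Galois image in $\GL(V_\ell(A)\otimes\Qb_\ell)$. It surjects onto each $G_\eta$ above $\ell$, and each of its components maps onto a component of $G_\eta$. We say that $A$ \emph{has CM} if $A_{\Qb}$ is isogenous to a product of CM abelian varieties.

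\section{Lemmas on primes and number fields}\label{sec:lemmas}

\subsection{Chebotarev classes}
Let $M$ be the Galois closure over $\Q$ of the field generated by $F^{\conn}$ and the conjugates of $K$. For $\sigma\in\Gal(\Qb/F)$, let $\cP(\sigma)$ be the set of degree $1$ primes $v$ of good reduction such that $p$ is unramified in $M$ and the Frobenius class of $v$ in $\Gal(M/F)$ contains $\sigma|_M$. By the Chebotarev density theorem, $\cP(\sigma)$ has positive natural density.

For $v\in\cP(\sigma)$, choose a valuation $\ord$ on $\Qb$ above $v$, with $\ord(p)=1$, whose restriction to $M$ has Frobenius $\sigma|_M$. As $v$ has degree $1$, this is also the Frobenius over $\Q$. So the primes of $K$ above $p$ correspond to the orbits of $\sigma$ on $\Hom(K,\Qb)$, and their inertia degrees are the sizes of the orbits. Note that $\ord(\tau(x))\in\Z$ for all $\tau$ and all $x\in K^\times$.

\begin{lemma}\label{cycle}
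Suppose that some rational prime is inert in $K^+$. Then some $\sigma\in\Gal(\Qb/\Q)$ permutes $\Hom(K^+,\Qb)$ in a single cycle. Given an imaginary quadratic field $k$, one can choose $\sigma$ to be trivial on $k$.
\end{lemma}
\begin{proof}
Take a Frobenius element at the inert prime. If it is non-trivial on $k$, multiply it by complex conjugation, which acts trivially on $\Hom(K^+,\Qb)$.
\end{proof}

\subsection{Integrality of normalized traces}
For a polynomial
\[
P(X)=\prod_{i=1}^n(X-\alpha_i)=X^n-a_1X^{n-1}+a_2X^{n-2}-\cdots+(-1)^na_n
\]
with $a_n\ne0$, and for $0<j<n$, put
\[
t_j(P):=\frac{a_ja_{n-j}}{a_n}=e_j(\alpha_1,\dots,\alpha_n)\,e_j(\alpha_1^{-1},\dots,\alpha_n^{-1}),
\]
where $e_j$ is the $j$-th elementary symmetric function. The \emph{slopes} of $P$ are the numbers $\ord(\alpha_i)$.

\begin{lemma}\label{integral}
Suppose that the nonzero coefficients of $P$ have valuations in $\Z$, and that the slopes $s_1\le\dots\le s_n$ lie in $[0,1]$ and have sum $r$.
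\begin{enumerate}[label=\rm{(\arabic*)}]
\item If $r\in\{0,n\}$, then all slopes lie in $\{0,1\}$, and $\ord t_j(P)\ge0$ for every $j$.
\item If $r\in\{1,n-1\}$ and some slope is not in $\{0,1\}$, then $\ord t_1(P)\ge0$.
\item If $n=4$, $r=2$, and some slope is not in $\{0,1\}$, then $\ord t_2(P)\ge0$.
\item We always have $\ord t_1(P)\ge-1$. If all slopes equal $1/2$, then $\ord t_1(P)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the slopes are all $0$ or all $1$, so $t_j(P)$ is a sum of units. Since the valuations of the coefficients are integers,
\[
\ord a_1\ge\lceil s_1\rceil\qquad\text{and}\qquad\ord(a_{n-1}/a_n)\ge\lceil-s_n\rceil.
\]
This proves (4). It also proves (2), because the hypothesis there forces $s_n<1$ if $r=1$, and $s_1>0$ if $r=n-1$. In (3) we have $s_1+s_2>0$, since otherwise the slopes would be $0,0,1,1$. Hence $\ord a_2\ge1$, while $\ord a_4=2$.
\end{proof}

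\section{Results on Galois representations}\label{sec:galois}

\subsection{Galois representations of abelian varieties}
We use the following standard facts.
\begin{enumerate}[label=(R\arabic*)]
\item For each prime $v$ of good reduction there is a monic $P_v\in\mathcal O_K[X]$ of degree $n$ such that $\eta(P_v)$ is the characteristic polynomial of $\rho_\eta(\Frob_v)$ whenever $v\nmid\ell$. The product $\prod_\tau\tau(P_v)$ is the characteristic polynomial of the Frobenius endomorphism of the reduction \cite[II]{Ri}. All complex conjugates of its roots have absolute value $\N(v)^{1/2}$.
\item The groups $G_\eta^0$ are reductive, and $\End_{G_\eta^0}(V_\eta)=C\otimes_{K,\eta}\Qb_\ell$, where $C$ is the centralizer of $K$ in $\End_{\Qb}(A)\otimes\Q$. If $\cG^0$ is a torus, then $A$ has CM \cite{Fa}.
\item Every character of an open subgroup of $\Gal(\Qb/F)$ that occurs in $V_\eta$ is Hodge--Tate. A Hodge--Tate character of the absolute Galois group of a totally real field is a character of finite order times an integer power of $\chi$ \cite[Chapters II and III]{Se68}.
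\end{enumerate}
We write $a_i(v)$ for the coefficients of $P_v$, with signs as in Section~\ref{sec:lemmas}, and put $t_j(v):=t_j(P_v)\in K$. By (R1), $t_j(v)$ is integral away from $p$, and its conjugates have absolute value at most $\binom nj^2$.

\begin{lemma}\label{slopes}
Let $v\in\cP(\sigma)$. The slopes of $\tau(P_v)$ lie in $[0,1]$ and have sum $r(\tau)$. Let $B_v$ be the set of $\tau$ for which some slope of $\tau(P_v)$ is not in $\{0,1\}$. Then $B_v$ is stable under $\tau\mapsto\sigma\tau$ and $\tau\mapsto\bar\tau$, and it is empty if and only if $v$ is ordinary.
\end{lemma}
\begin{proof}
For a root $\alpha$ of $\tau(P_v)$, both $\alpha$ and $p/\alpha$ are algebraic integers, so $0\le\ord\alpha\le1$. The roots of $\bar\tau(P_v)$ are the numbers $p/\alpha$. The polynomials $\sigma\tau(P_v)$ and $\tau(P_v)$ have the same slopes, because $\sigma|_M$ preserves $\ord$. With (R1), this gives the assertions on $B_v$.

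We have $F_v=\Q_p$. Let $\lambda$ be the prime of $K$ given by the orbit of $\tau$, and let $f$ be its inertia degree. Up to isogeny, the $p$-divisible group of $A$ at $v$ has a factor on which $K\otimes\Q_p$ acts through $K_\lambda$. The dimension of this factor is that of the $\lambda$-part of $\Lie(A)\otimes_FF_v$, namely $f\,r(\tau)$. On its rational Dieudonn\'e module, the Frobenius endomorphism $\pi$ has $K_\lambda$-linear characteristic polynomial $P_v$. Indeed, that polynomial is determined by the traces of the elements $a\pi^i$ with $a\in K$, and these traces agree in crystalline and $\ell$-adic cohomology. The slopes of a $p$-divisible group add up to its dimension. So $f$ times the sum of the slopes of $\tau(P_v)$ equals $f\,r(\tau)$.
\end{proof}

\begin{lemma}\label{symplectic}
If $K$ is totally real, then $V_\eta$ carries a non-degenerate alternating form on which the Galois group acts through $\chi$.
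\end{lemma}
\begin{proof}
Let $E$ be the Riemann form of a polarization over $F$, and let $(b_i)$ and $(b_i^*)$ be bases of $K$ that are dual for the trace form. Put $E'(x,y):=\sum_iE(b_ix,b_i^*y)$. Over $\R$ we have $E'(x,y)=\sum_\epsilon E(\epsilon x,\epsilon y)$, where $\epsilon$ runs through the primitive idempotents of $K\otimes\R$. So a multiple of $E'$ comes from a polarization over $F$, and $E'(ax,y)=E'(x,ay)$ for $a\in K$. The spaces $V_\eta$ above $\ell$ are mutually orthogonal for its Weil pairing, which is therefore non-degenerate on each of them.
\end{proof}

\begin{lemma}\label{characters}
Let $W\subseteq V_\eta$ be the subspace fixed by the derived group of $G_\eta^0$, and suppose that $\dim W\in\{1,2\}$. Assume that $F=\Q$ or that $K$ is totally real. Then $\dim W=2$, and $G_\eta^0$ acts on $W$ by two distinct characters. If $F=\Q$, the stabilizer of either eigenline is $\Gal(\Qb/k)$ for an imaginary quadratic field $k$.
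\end{lemma}
\begin{proof}
The space $W$ is Galois stable. Suppose first that $F=\Q$. No line of $V_\eta$ is stable under the absolute Galois group of a totally real field. Indeed, by (R3) the Frobenius eigenvalues on such a line would have absolute value $\N(v)^m$ with $m\in\Z$, contrary to (R1). So $\dim W=2$. By (R3) and (R1) again, $\det W$ is $\chi$ times a character of finite order. If instead $K$ is totally real, then the form of Lemma~\ref{symplectic} is non-degenerate on $W$, so $\dim W=2$ and $\det W=\chi$.

Suppose that $G_\eta^0$ acts on $W$ by a single character $\psi$. In both cases, $\psi^2=\chi$ on an open subgroup of the Galois group. This is impossible, as $\psi$ has integral Hodge--Tate weights and $\chi$ has weight $1$. So there are two eigenlines, and the Galois group permutes them. If $F=\Q$, the field cut out by this permutation has degree at most $2$, and by the first paragraph it is not totally real.
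\end{proof}

\subsection{Trace functions on components}

\begin{lemma}\label{nonconstant}
Let $h\in G_\eta$ be good for $R$. Then the function $x\mapsto\tr R(x)\cdot\tr R(x^{-1})$ on $hG_\eta^0$ has a zero and is not identically zero.
\end{lemma}
\begin{proof}
The coordinate ring of the reductive group $G_\eta^0$ is the direct sum of the spaces of matrix coefficients of its irreducible representations. Consider $f(y):=\tr R(hy)$ for $y\in G_\eta^0$. The element $h$ permutes the isotypic components $R_{U'}$ of $R|_{G_\eta^0}$. So $f$ is the sum, over the $h$-stable components, of the functions $\tr(hy\mid R_{U'})$, and each of these lies in the space of matrix coefficients of $U'$.

Let $U$ be as in the definition of a good element. Its summand is nonzero. If $h\in G_\eta^0$, we see this by taking $y=h^{-1}$. Otherwise $R_U=U$, the elements $y$ span $\End(U)$, and $h|_U$ is invertible. Since $\dim U>1$, the function $f$ is neither zero nor a scalar multiple of a character. By Rosenlicht's theorem \cite{Ro}, a nowhere vanishing regular function on a connected algebraic group is a scalar multiple of a character. Hence $f$ has a zero.

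The element $h$ is also good for the dual of $R$, so the second factor is not identically zero either. As $hG_\eta^0$ is irreducible, the product is not identically zero.
\end{proof}

\begin{lemma}\label{chebotarev}
Let $t$ be a conjugation-invariant regular function on $\cG$, and let $c\in\Qb_\ell$. Suppose that $t$ is not identically equal to $c$ on the component containing the image of $\sigma$. Then the set of $v\in\cP(\sigma)$ with $t(\Frob_v)=c$ has density $0$.
\end{lemma}
\begin{proof}
Since $F^{\conn}\subseteq M$, the Frobenius elements of the primes in $\cP(\sigma)$ lie in the conjugates of the given component. Inside the union of these conjugates, the locus $t=c$ is Zariski closed, stable under conjugation, and contains no component. Its intersection with the Galois image therefore has Haar measure $0$, and the $\ell$-adic Chebotarev theorem applies \cite[\S5.2]{Se12}.
\end{proof}

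\begin{lemma}\label{classification}
Let $n=4$, and suppose that $G_\eta^0$ is not a torus. Let $D$ be its derived group. Then one of the following holds.
\begin{enumerate}[label=\rm{(\alph*)}]
\item The representation $\wedge^2V_\eta$ of $G_\eta^0$ has exactly one constituent of dimension greater than $1$, counted with multiplicity. Every element of $G_\eta$ is then good for $\wedge^2V_\eta$.
\item We have $V_\eta=U_1\otimes U_2$, and $D$ is the image of $\SL(U_1)\times\SL(U_2)$. An element of $G_\eta$ that normalizes both factors is good for $\wedge^2V_\eta$. An element that interchanges them has trace $0$ on $\wedge^2V_\eta$. This case does not occur if $K$ is totally real.
\item The subspace $W$ fixed by $D$ has dimension $1$ or $2$. If $G_\eta^0$ acts on $W$ by two distinct characters, then every element of $G_\eta$ that preserves both eigenlines is good for $\wedge^2V_\eta$.
\end{enumerate}
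\end{lemma}
\begin{proof}
Irreducible representations of $G_\eta^0$ stay irreducible on $D$, so we may compute dimensions of constituents with $D$.

Suppose that $V_\eta$ is irreducible. Then $D$ is $\SL_4$, $\Sp_4$, $\Sym^3\SL_2$, or the group in (b). The constituents of $\wedge^2V_\eta$ have dimensions $6$, $5+1$, $5+1$, and $3+3$, respectively. The first three groups give (a). For the last, the two constituents are the adjoint representations of the two factors. They are non-isomorphic, and an element of $G_\eta$ interchanges them exactly when it interchanges the factors. There is no invariant alternating form, so $K$ is not totally real by Lemma~\ref{symplectic}.

Suppose that $V_\eta=U_1\oplus U_2$ with both summands irreducible of dimension $2$. Then $D$ is $\SL_2\times\SL_2$ or a diagonal $\SL_2$. The constituents of $\wedge^2V_\eta$ have dimensions $4+1+1$ or $3+1+1+1$, which gives (a).

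In all other cases $\dim W\in\{1,2\}$. If $W=\psi_1\oplus\psi_2$ with $\psi_1\neq\psi_2$, write $V_\eta=U\oplus W$ with $U$ stable under $G_\eta$. The constituents of $\wedge^2V_\eta$ of dimension greater than $1$ are $U\otimes\psi_1$ and $U\otimes\psi_2$. Their determinants differ, since the character group of $G_\eta^0$ is torsion-free. So each has multiplicity one, and each is stable under an element preserving the eigenlines.
\end{proof}

\section{Proof of Theorem~\ref{criterion}}\label{sec:criterion}

Let $v\in\cP(\sigma)$ be non-ordinary, and choose $\tau_0\in B_v$. By Lemma~\ref{integral}(1), we have $0<r(\tau_0)<n$. Since $\sigma$ permutes $\Sigma$ in a single cycle, every $\tau$ with $0<r(\tau)<n$ has the form $\sigma^i\tau_0$ or $\sigma^i\bar\tau_0$. By Lemma~\ref{slopes}, all these $\tau$ lie in $B_v$.

Lemma~\ref{integral} now gives $\ord\tau(t_j(v))\ge0$ for every $\tau$. Here we use part (2) or (3) when $0<r(\tau)<n$, and part (1) otherwise. So $t_j(v)\in\mathcal O_K$. Its conjugates are bounded by $\binom nj^2$, so it lies in a finite set that does not depend on $v$.

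For $v\nmid\ell$, the number $\eta(t_j(v))$ is the value at $\Frob_v$ of the function
\[
x\longmapsto\tr(x\mid\wedge^jV_\eta)\cdot\tr(x^{-1}\mid\wedge^jV_\eta)
\]
on $\cG$. By Lemma~\ref{nonconstant}, this function is non-constant on the component containing the image of $\sigma$. We conclude by applying Lemma~\ref{chebotarev} to each of the finitely many values. \qed

\section{Proof of Theorem~\ref{exceptional}}\label{sec:exceptional}

In this section $F=\Q$, $n=4$, and some $\eta_0$ is exceptional. Since $\Lie(A)$ is a $K$-vector space of dimension $2$, we have $r(\tau)=2$ for all $\tau$. Let $k\subseteq\Q^{\conn}$ be the quadratic field cut out by the Galois action on the two factors for $\eta_0$.

\subsection{A field of definition for the tensor factors}

\begin{lemma}\label{independence}
Every $\eta$, above every $\ell$, is exceptional, with the same quadratic field $k$.
\end{lemma}
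\begin{proof}
By (R2), every $V_\eta$ is irreducible under $G_\eta^0$, because $V_{\eta_0}$ is. So each $\eta$ falls under case (a) or (b) of Lemma~\ref{classification}. Consider the set $Z:=\{p:a_2(p)=0\}$, which does not depend on $\eta$. We apply Lemmas~\ref{nonconstant}, \ref{chebotarev}, and \ref{classification}. If $\eta$ is not exceptional, then $Z$ has density $0$. If $\eta$ is exceptional with quadratic field $k_\eta$, then $Z$ agrees, up to density $0$, with the set of primes inert in $k_\eta$. Comparing with $\eta_0$ gives the lemma.
\end{proof}

Let $\gamma\in\Gal(\Qb/k)$. Then $\rho_\eta(\gamma)$ normalizes both factors. All automorphisms of $\SL_2$ are inner, so Schur's lemma gives $\rho_\eta(\gamma)=\gamma_1\otimes\gamma_2$ with $\gamma_i\in\GL(U_i)$. The numbers
\[
u_i(\gamma):=(\tr\gamma_i)^2/\det\gamma_i\qquad(i=1,2)
\]
are well defined, and $u_i(\gamma)-1$ is the trace of $\rho_\eta(\gamma)$ on the Lie algebra of the $i$-th factor. Put $m:=\det\gamma_1\det\gamma_2$. The coefficients of the characteristic polynomial of $\gamma_1\otimes\gamma_2$ satisfy
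\[
a_1^2=mu_1u_2,\qquad a_2=m(u_1+u_2-2),\qquad a_3=ma_1,\qquad a_4=m^2.
\]

Let $T$ be the set of primes $p$ of good reduction that split in $k$ and have $a_1(p)\ne0$. For $p\in T$, define
\[
Q_p(X):=X^2-\Big(2+\frac{a_1(p)a_2(p)}{a_3(p)}\Big)X+t_1(p)\in K[X].
\]
By the identities above, the roots of $\eta(Q_p)$ are $u_1(\Frob_p)$ and $u_2(\Frob_p)$ whenever $\ell\ne p$.

\begin{lemma}\label{field}
There is a finite extension $L/K$ over which all the polynomials $Q_p$, for $p\in T$, split.
\end{lemma}
\begin{proof}
Let $\Delta_p\in K$ be the discriminant of $Q_p$. If all $\Delta_p$ vanish, take $L=K$. Otherwise fix $p_0\in T$ with $\Delta_{p_0}\ne0$.

Let $p\in T$, let $\lambda\nmid pp_0$ be a prime of $K$, and let $\eta$ induce $\lambda$. The representation $\rho_\eta$ is defined over $K_\lambda$. So $\Gal(\Qb_\ell/K_\lambda)$ fixes each $\rho_\eta(\gamma)$ and permutes the two factors. It therefore permutes the two functions $u_1,u_2$ on $\Gal(\Qb/k)$, and fixes
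\[
\delta:=\big(u_1(\Frob_p)-u_2(\Frob_p)\big)\big(u_1(\Frob_{p_0})-u_2(\Frob_{p_0})\big).
\]
Thus $\delta\in K_\lambda$, and $\Delta_p\Delta_{p_0}=\delta^2$ is a square in $K_\lambda$. This holds for all but finitely many $\lambda$, so $\Delta_p\Delta_{p_0}$ is a square in $K$. Take $L=K(\sqrt{\Delta_{p_0}})$.
\end{proof}

\begin{lemma}\label{twopolygons}
Let $p\in T\cap\cP(\sigma^2)$ be unramified in $L$. For each $\tau$, the slopes of $\tau(P_p)$ are either $0,0,1,1$ or all equal to $1/2$.
\end{lemma}
\begin{proof}
By the tensor decomposition, the roots of $\tau(P_p)$ can be written as $c\,x_1^{\pm1}x_2^{\pm1}$ with $c,x_1,x_2\in\Qb^\times$, where the numbers $(x_i+x_i^{-1})^2$ are the roots of $\tau(Q_p)$. Put $w_i:=|\ord x_i|$. The slopes have sum $2$, so they are $\frac12\pm w_1\pm w_2$. They lie in $[0,1]$, so $w_1+w_2\le\frac12$. If $w_i>0$, then $(x_i+x_i^{-1})^2$ has valuation $-2w_i$. This valuation is an integer by Lemma~\ref{field}, so $w_i=\frac12$. Hence $(w_1,w_2)$ is $(0,0)$, $(\frac12,0)$, or $(0,\frac12)$.
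\end{proof}

\subsection{Completion of the proof}
Let $p\in\cP(\sigma^2)$ be non-ordinary and unramified in $L$. It splits in $k$, since $k\subseteq M$. We claim that $\N_{K/\Q}(t_1(p))$ is an integer. This is clear if $a_1(p)=0$, so assume that $p\in T$.

On $\Hom(K^+,\Qb)$, the element $\sigma^2$ has either one orbit or two orbits of equal size. By Lemma~\ref{slopes}, the non-empty set $B_p$ therefore contains at least half of the embeddings of $K$. By Lemmas~\ref{twopolygons} and~\ref{integral}(4), we have $\ord\tau(t_1(p))\ge1$ for $\tau\in B_p$, and $\ord\tau(t_1(p))\ge-1$ for the other $\tau$. Summing over $\tau$ proves the claim. The absolute value of this integer is at most $16^{[K:\Q]}$.

Fix $\ell$. For $p\neq\ell$, the number $\N_{K/\Q}(t_1(p))$ is the value at $\Frob_p$ of the function
\[
x\longmapsto\prod_{\eta:K\to\Qb_\ell}\tr(x\mid V_\eta)\cdot\tr(x^{-1}\mid V_\eta)
\]
on $\cG$. Each $V_\eta$ is irreducible under $G_\eta^0$, so every element of $G_\eta$ is good for $V_\eta$. By Lemma~\ref{nonconstant}, on any component of $\cG$ each factor has a zero and is not identically zero. So the product is non-constant on every component. Lemma~\ref{chebotarev}, applied to each of the finitely many possible integers, finishes the proof. \qed

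\section{Applications of Theorem~\ref{criterion} and Theorem~\ref{exceptional}}\label{sec:applications}

If $A$ has CM, then by the Shimura--Taniyama formula it is ordinary at every prime of good reduction whose residue characteristic splits completely in the CM fields involved. These primes have positive density. In the proofs of the three theorems we may therefore assume that $A$ does not have CM. By (R2), we can then fix an $\eta$ for which $G_\eta^0$ is not a torus.

\begin{proof}[Proof of Theorem~\ref{main}]
Here $n=4$ and $r(\tau)=2$ for all $\tau$. So (S2) holds and $\Sigma=\Hom(K^+,\Qb)$. Choose $\sigma$ as in Lemma~\ref{cycle}. If $\eta$ is exceptional, apply Theorem~\ref{exceptional}.

Suppose that $\eta$ is not exceptional. In cases (a) and (b) of Lemma~\ref{classification}, the element $\rho_\eta(\sigma)$ is good for $\wedge^2V_\eta$. In case (c), Lemma~\ref{characters} provides two eigenlines and an imaginary quadratic field $k$. By Lemma~\ref{cycle} we may take $\sigma$ to be trivial on $k$, and then $\rho_\eta(\sigma)$ is good again. In each case Theorem~\ref{criterion} applies.
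\end{proof}

\begin{proof}[Proof of Corollary~\ref{lowdim}]
Let $x\notin\Q$ be an element of the division algebra $\End_\Q(A)\otimes\Q$, and let $\dagger$ be a Rosati involution. One of $x\pm x^\dagger$ is not in $\Q$. It generates a $\dagger$-stable field $K\ne\Q$, which is totally real or CM because $\dagger$ is positive. As $\Lie(A)$ is a $K$-vector space, $[K:\Q]$ divides $g\le5$. If $[K:\Q]=g$, then $A$ is of $\GL_2$-type and $g$ is a prime or twice a prime, so \cite[Theorem 1.1]{WZ} applies. Otherwise $g=4$ and $K$ is quadratic, so Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smallfield}]
If $q=2$, then $F=\Q$ and Theorem~\ref{main} applies. Let $q$ be odd, and let $K$ be the given field. As $K$ is totally real, $r(\tau)=2$ for all $\tau$. A transitive permutation group of prime degree $q$ contains a $q$-cycle, so some $\sigma_0\in\Gal(\Qb/\Q)$ acts as a $q$-cycle on $\Hom(K,\Qb)$. Put $\sigma_1:=\sigma_0^{[F:\Q]!}$, which lies in $\Gal(\Qb/F)$, and put $\sigma:=\sigma_1^2$. Since $q\nmid2\cdot[F:\Q]!$, the element $\sigma$ still acts as a $q$-cycle.

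Case (b) of Lemma~\ref{classification} does not occur. In case (c) there are two eigenlines by Lemma~\ref{characters}, and $\sigma=\sigma_1^2$ preserves both. So $\rho_\eta(\sigma)$ is good for $\wedge^2V_\eta$ in cases (a) and (c), and Theorem~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that (S$j$) holds. By Theorem~\ref{criterion}, it suffices to show that $\rho_\eta(\sigma)$ is good for $\wedge^jV_\eta$.

In case (1), we have $\rho_\eta(\sigma)\in G_\eta^0$. Since $0<j<n$, the derived group of $G_\eta^0$ acts non-trivially on $\wedge^jV_\eta$. So there is a constituent of dimension greater than $1$.

In case (2), $V_\eta$ is irreducible under $G_\eta^0$ by (R2). This suffices if $j=1$. If $j=2$ and $K$ is totally real, then we are in case (a) of Lemma~\ref{classification}, where every element is good.
\end{proof}

\end{document}
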